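\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\mathit{KK}}
\newcommand{\FK}{\mathrm{FK}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

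\begin{document}

\title[Classifying $C^*$-algebras of mixed type]{A direct proof of classification for $C^*$-algebras with finite and infinite subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classification, extensions, graph algebras}
\subjclass[2020]{Primary 46L35; Secondary 19K35, 46L80}

\begin{abstract}
We give a short proof of the theorem of Eilers, Restorff and Ruiz which classifies a $C^*$-algebra over a finite space when it is a full extension of one classifiable algebra by another. The proof uses only textbook $C^*$-algebra theory and $\kk$-theory, and quotes no absorption theorem. We also recover their classification of graph $C^*$-algebras with a linear ideal lattice, without using the corona factorization property.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra with finitely many ideals is built from simple pieces by extensions, and classifying the pieces leaves open how they are put together. When some pieces are AF and others are purely infinite, as happens for graph $C^*$-algebras, neither Elliott's theorem \cite{Ell} nor Kirchberg's \cite{Kir} applies to the whole algebra.

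Eilers, Restorff and Ruiz \cite{ERR}, building on \cite{Ror} and \cite{ERRext}, showed how to join the two theories. Let $\fE$ be a $C^*$-algebra over a finite space $X$, let $U\subseteq X$ be open, and consider
\[
0\longrightarrow\fE(U)\longrightarrow\fE\longrightarrow\fE(X\setminus U)\longrightarrow0 .
\]
Suppose that both ends are stable and strongly classified by $\kk$-theory, that the extension is full, and that the ideal has the corona factorization property. Their main result \cite[Theorem~4.6]{ERR} says that two such algebras are isomorphic if there is a $\kk(X)$-equivalence between them which respects the order at both ends. We reprove it as Theorem~\ref{thm:main}.

The established proof rests on
\begin{itemize}
\item the universal property of $\kk(X)$, used to compare the two extension classes;
\item the theorem of Kucerovsky and Ng \cite{KN} that the extensions are purely large, meaning that certain hereditary subalgebras contain full stable subalgebras;
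\item the absorption theorem of Elliott and Kucerovsky \cite{EK}, with the correction by Gabe \cite{Gabe} which led to the corrigendum \cite{ERRcorr}.
\end{itemize}
We quote none of these. In Section~\ref{sec:kk} we compare the extension classes by restricting one Kasparov cycle to an ideal and passing to two quotients. In Section~\ref{sec:full} we go from the corona factorization property straight to a Cuntz comparison, by means of the stabilization theorem, and from the comparison to absorption. Stable hereditary subalgebras never appear, so there is no need for criteria for stability, nor for the equivalence of the different forms of pure largeness. The proof of the main theorem is finished in Section~\ref{sec:class}.

The gain is also visible in the application to graph algebras \cite[Theorem~6.8]{ERR}. There the comparison can be read off from pure infiniteness and from a single cycle of the graph. Proposition~\ref{prop:graph} thus replaces both the analysis of multiplier algebras in \cite[Section~5]{ERR} and the verification of the corona factorization property.

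The theorems are not new, and the proofs owe much to earlier work. The plan of realizing $\kk$-classes at the two ends and then absorbing is that of \cite{Ror,ERRext,ERR}. Mapping cones were used to describe extension classes in \cite{CS}, and again in \cite{ERR}. Lemma~\ref{lem:cfp} is a form of the result of \cite{KN}, and the idea of trading a hereditary subalgebra for a multiplier projection comes from that line of work. Lemmas~\ref{lem:local} and~\ref{lem:glue} are versions of the two main steps of \cite{EK}, which follow a scheme due to Arveson \cite{Arv}, Kasparov \cite{Kas} and Kirchberg. Our proof of the first uses the idea of excision \cite{AAP} and Kirchberg's operator convex cones, for which see \cite{GR}. The passage to the unitization is taken from \cite{Gabe}. The comparison form of pure largeness is due to Carri\'on, Gabe, Schafhauser, Tikuisis and White; see \cite{BG}.

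\section{Notation and Conventions}

Ideals are closed and two-sided. Kasparov products are written from left to right, and $[\phi]$ is the $\kk$-class of a $*$-homomorphism $\phi$. For a $C^*$-algebra or Hilbert module $D$ we put $CD=C_0([0,1),D)$ and $SD=C_0((0,1),D)$.

\subsection{$C^*$-algebras over topological spaces}
We follow \cite{MN1}. A $C^*$-algebra over $X$ is a $C^*$-algebra $\fE$ with a continuous map $\operatorname{Prim}\fE\to X$. It is \emph{tight} if this map is a homeomorphism. An open set $U$ determines an ideal $\fE(U)$, and a locally closed set $Y$ determines a subquotient $\fE(Y)$. The filtered $K$-theory $\FK_X(\fE)$ consists of the groups $K_*(\fE(Y))$ and the maps of the six-term sequences relating them. Adding the positive cones gives $\FK^+_X(\fE)$.

Elements of $\kk(X;\fE_1,\fE_2)$ are represented by Kasparov cycles $(H,\varphi,F)$ such that $\varphi(\fE_1(U))H\subseteq H\fE_2(U)$ for all open $U$.

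Suppose that $(H,\varphi,F)$ is any Kasparov $(\fD_1,\fD_2)$-cycle, with class $z$, and that $\fJ_i\subseteq\fD_i$ are ideals with $\varphi(\fJ_1)H\subseteq H\fJ_2$. The cycle then restricts to a $(\fJ_1,\fJ_2)$-cycle on $H\fJ_2$, and it descends to a $(\fD_1/\fJ_1,\fD_2/\fJ_2)$-cycle on $H/H\fJ_2$. If $\bar z$ is the class of the latter and $q_i\colon\fD_i\to\fD_i/\fJ_i$ are the quotient maps, then
\begin{equation}\label{eq:descend}
[q_1]\times\bar z=z\times[q_2],
\end{equation}
since both sides are represented by $H/H\fJ_2$ with $\fD_1$ acting on the left.

For $U$ open and $Y=X\setminus U$, these two operations define the restriction functors $r^U$ and $r^Y$ from $\kk(X)$ to $\kk(U)$ and $\kk(Y)$ \cite[Proposition~3.4]{MN1}. We write $x_U$ and $x_Y$ for the images of $r^U(x)$ and $r^Y(x)$ in ordinary $\kk$-theory.

\subsection{Extensions}
Let $\pi\colon\M(\fB)\to\Q(\fB)$ be the map from the multiplier algebra onto the corona algebra. An extension $\fe\colon0\to\fB\to\fE\to\fA\to0$ has a Busby map $\tau\colon\fA\to\Q(\fB)$. It is \emph{full} if $\tau(a)$ generates $\Q(\fB)$ as an ideal for each $a\neq0$. A separable stable $\fB$ has the \emph{corona factorization property} if every projection which generates $\M(\fB)$ as an ideal is Murray--von Neumann equivalent to $1$.

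For stable $\fB$ we fix isometries $s_1,s_2,\dots\in\M(\fB)$ with $\sum s_ns_n^*=1$ strictly. They identify the Hilbert modules $\ell^2(\fB)$ and $\fB$, and $s_n^*c\to0$ for each $c\in\fB$. We write $\tau\sim\tau'$ if two Busby maps are conjugate by a unitary from $\M(\fB)$. The sum $\tau\oplus\tau'$ is
\[
\pi(r_1)\tau(\cdot)\pi(r_1)^*+\pi(r_2)\tau'(\cdot)\pi(r_2)^*,
\]
where $r_1,r_2\in\M(\fB)$ are isometries with $r_1r_1^*+r_2r_2^*=1$. Their choice is immaterial up to $\sim$.

An extension of separable nuclear algebras has a class $[\tau]\in\kk^1(\fA,\fB)$. We use four standard facts about such algebras; see \cite[\S\S15, 17--19]{Bla}.
\begin{itemize}
\item[(E1)] If a morphism of extensions $\fe\to\fe'$ induces a surjection $\phi_0$ of the ideals and a map $\phi_2$ of the quotients, then $[\phi_2]\times[\tau']=[\tau]\times[\phi_0]$.
\item[(E2)] A surjection with contractible kernel is a $\kk$-equivalence.
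\item[(E3)] The class $\beta_\fA$ of $0\to S\fA\to C\fA\to\fA\to0$ is the exterior product of $\beta_{\mathbb C}$ and $1_\fA$. Hence $z\times\beta_{\fA'}=\beta_\fA\times Sz$ for $z\in\kk(\fA,\fA')$.
\item[(E4)] If $\fB$ is stable and $[\tau_1]=[\tau_2]$, then $\tau_1\oplus\pi\sigma_1\sim\tau_2\oplus\pi\sigma_2$ for some $*$-homomorphisms $\sigma_1,\sigma_2\colon\fA\to\M(\fB)$.
\end{itemize}

\section{The $\kk(X;-,-)$ functor and extension classes}\label{sec:kk}

The following statement contains \cite[Theorem~3.3]{ERR}.

\begin{theorem}\label{thm:natural}
Let $\fE_1,\fE_2$ be separable nuclear $C^*$-algebras over $X$, let $U\subseteq X$ be open, and put $Y=X\setminus U$. Let $\tau_i$ be the Busby map of $\fe_i\colon0\to\fE_i(U)\to\fE_i\to\fE_i(Y)\to0$. Then
\[
x_Y\times[\tau_2]=[\tau_1]\times x_U\qquad\text{for all }x\in\kk(X;\fE_1,\fE_2).
\]
\end{theorem}

\begin{proof}
Write $\fB_i=\fE_i(U)$ and $\fA_i=\fE_i(Y)$. Let $\fT_i=\{f\in C\fE_i: f(0)\in\fB_i\}$, and let $\gamma_i$ be the class of $0\to\fT_i\to C\fE_i\to\fA_i\to0$. Evaluation at $0$ maps this extension to $\fe_i$. Reduction modulo $\fB_i$ maps it to $0\to S\fA_i\to C\fA_i\to\fA_i\to0$. Both morphisms are the identity on $\fA_i$, and they restrict to surjections $p_i\colon\fT_i\to\fB_i$ and $q_i\colon\fT_i\to S\fA_i$. By (E1),
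\[
\gamma_i\times[p_i]=[\tau_i],\qquad\gamma_i\times[q_i]=\beta_{\fA_i}.
\]

Represent $x$ by $(H,\varphi,F)$, and let $\varphi$ and $F$ act pointwise on $CH$. This $(C\fE_1,C\fE_2)$-cycle restricts to a $(\fT_1,\fT_2)$-cycle on $\{\xi\in CH:\xi(0)\in H\fB_2\}$, with class $y$, say. Modulo the ideals $\ker p_i=S\fE_i$, the restricted cycle descends to the cycle on $H\fB_2$ which defines $x_U$. Modulo the ideals $\ker q_i=C\fB_i$, it descends to the cycle on $S(H/H\fB_2)$ which defines $Sx_Y$. So \eqref{eq:descend} gives
\[
[p_1]\times x_U=y\times[p_2],\qquad[q_1]\times Sx_Y=y\times[q_2].
\]
Now (E3) yields
\[
x_Y\times\gamma_2\times[q_2]=\beta_{\fA_1}\times Sx_Y=\gamma_1\times[q_1]\times Sx_Y=\gamma_1\times y\times[q_2].
\]
By (E2) we may cancel $[q_2]$. Multiplying by $[p_2]$ instead, we obtain
\[
x_Y\times[\tau_2]=\gamma_1\times y\times[p_2]=\gamma_1\times[p_1]\times x_U=[\tau_1]\times x_U.\qedhere
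\]
\end{proof}

\section{Full Extensions}\label{sec:full}

Throughout this section $\fB$ is non-zero, separable and stable.

\begin{definition}\label{def:large}
An extension $0\to\fB\to\fE\to\fA\to0$ is \emph{purely large} if for all $e\in\fE_+\setminus\fB$, $b\in\fB_+$ and $\varepsilon>0$ there is $z\in\fB$ with $\|z^*ez-b\|<\varepsilon$.
\end{definition}

This is equivalent to the definition in \cite{EK} (see \cite{BG}), but we shall not use the equivalence.

\begin{lemma}\label{lem:cfp}
If $\fB$ has the corona factorization property, then every full extension by $\fB$ is purely large.
\end{lemma}

\begin{proof}
Regard $e\in\fE_+\setminus\fB$ as a multiplier of $\fB$, and let $H=\overline{e^{1/2}\fB}$. Kasparov's stabilization theorem \cite{Kas} provides an adjointable isometry $w\colon H\to\ell^2(\fB)\cong\fB$. Put $p=ww^*\in\M(\fB)$. Multiplication by $e^{1/2}$ is an adjointable map $\fB\to H$, and composing it with $w$ gives $t\in\M(\fB)$ with $t^*pt=e$. So the ideal of $\M(\fB)$ generated by $p$ contains $e$. By fullness it contains $1-c$ for some $c\in\fB$. Since $s_n^*(1-c)s_n\to1$ in norm, this ideal is all of $\M(\fB)$.

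Hence $p=vv^*$ for an isometry $v\in\M(\fB)$. Given $b\in\fB_+$, the element $y=w^*vb^{1/2}$ of $H$ satisfies $y^*y=b$. Approximate $y$ by $e^{1/2}z$ with $z\in\fB$.
\end{proof}

In the next two lemmas, $\fD$ is a separable $C^*$-algebra with $\fB+\mathbb C1\subseteq\fD\subseteq\M(\fB)$. We assume that $\fD/\fB$ is nuclear and that $0\to\fB\to\fD\to\fD/\fB\to0$ is purely large.

\begin{lemma}\label{lem:local}
Let $\rho\colon\fD\to\fB$ be completely positive with $\rho(\fB)=0$. For all finite sets $\cF\subseteq\fD$, $\cG\subseteq\fB$ and all $\varepsilon>0$, there is $y\in\fB$ with
\[
\|y^*ay-\rho(a)\|<\varepsilon\quad(a\in\cF),\qquad\|gy\|<\varepsilon\quad(g\in\cG).
\]
\end{lemma}

\begin{proof}
Let $\cS$ be the set of completely positive maps $\fD\to\fB$ which vanish on $\fB$ and are point-norm limits of maps $a\mapsto y^*ay$ with $y\in\fB$. This set is point-norm closed. The conclusion holds for each $\rho\in\cS$: the second estimate follows from an estimate of the first kind, because $\|gy\|^2=\|y^*g^*gy-\rho(g^*g)\|$. So it is enough to show that every $\rho$ as in the statement belongs to $\cS$.

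\emph{Step 1: $\cS$ is closed under sums.} Let $\rho_1,\rho_2\in\cS$, and let $\cF$ be finite and self-adjoint. Choose $y_1$ for $\rho_1$ and $\cF$. Then choose $y_2$ for $\rho_2$, $\cF$ and $\cG=y_1^*\cF$. For $a\in\cF$ the cross terms $y_1^*ay_2$ and $y_2^*ay_1$ have norm less than $\varepsilon$. Thus $y_1+y_2$ approximately implements $\rho_1+\rho_2$ on $\cF$, with error less than $4\varepsilon$.

\emph{Step 2: $\omega(\cdot)b\in\cS$ for all $b\in\fB_+$ and all positive functionals $\omega$ on $\fD$ vanishing on $\fB$.} By Step~1 and the Krein--Milman theorem for the states of $\fD/\fB$, we may assume that $\omega$ is a pure state. Then $\ker\omega=L+L^*$, where $L=\{l\in\fD:\omega(l^*l)=0\}$ \cite[Proposition~3.13.6]{Ped}. For $a\in\cF$ write $a-\omega(a)1=l_a+m_a^*$ with $l_a,m_a\in L$. For $\delta>0$ put
\[
h=\sum_{a\in\cF}(l_a^*l_a+m_a^*m_a),\qquad k=(\delta1-h)_+ .
\]
As $h\geq0$ and $\omega(h)=0$, we have $\omega(k^2)=\delta^2$, so $k^2\notin\fB$. Pure largeness gives $z\in\fB$ such that $y=kz$ satisfies $\|y^*y-b\|<\delta$. Since $khk\leq\delta k^2$, both $\|l_ay\|$ and $\|m_ay\|$ are at most $\delta^{1/2}\|y\|$. Therefore
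\[
\|y^*ay-\omega(a)b\|\leq2\delta^{1/2}(\|b\|+\delta)+\delta\|a\|\qquad(a\in\cF),
\]
which tends to $0$ with $\delta$.

\emph{Step 3: for such $\omega$, and for $d_1,\dots,d_n\in\fD$ and $c_1,\dots,c_n\in\fB$, the map}
\begin{equation}\label{eq:basic}
a\longmapsto\sum_{i,j}\omega(d_i^*ad_j)\,c_i^*c_j
\end{equation}
\emph{belongs to $\cS$.} Take $u\in\fB_+$ with $c_i^*uc_j$ close to $c_i^*c_j$ for all $i,j$. By Step~2, some $y\in\fB$ approximately implements $\omega(\cdot)u$ on $\bigcup_{i,j}d_i^*\cF d_j$. Then $\sum_jd_jyc_j$ approximately implements \eqref{eq:basic} on $\cF$.

\emph{Step 4: the general case.} As $\fD/\fB$ is nuclear, $\rho$ is a point-norm limit of composites of completely positive maps
\[
\fD\longrightarrow\fD/\fB\overset{\eta}{\longrightarrow}M_n\overset{\theta}{\longrightarrow}\fB;
\]
see \cite[Theorem~3.8.7]{BO}. The matrix $[\theta(e_{ij})]\in M_n(\fB)$ is positive, so $\theta(e_{ij})=\sum_kc_{ki}^*c_{kj}$ for some $c_{ki}\in\fB$. By Stinespring's theorem, $\eta(a)_{ij}=\langle\lambda(a)\xi_j,\xi_i\rangle$ for a unital representation $\lambda$ of $\fD/\fB$. Decompose $\lambda$ into cyclic summands, with cyclic vectors $\zeta_m$ and vector functionals $\omega_m$, and view these as defined on $\fD$. Approximate each $\xi_j$ by a finite sum $\sum_m\lambda(d_{mj})\zeta_m$. The composite is then approximated by
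\[
a\longmapsto\sum_{k,m}\ \sum_{i,j}\omega_m(d_{mi}^*ad_{mj})\,c_{ki}^*c_{kj},
\]
which lies in $\cS$ by Steps 1 and~3.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\sigma\colon\fD\to\M(\fB)$ be a unital $*$-homomorphism with $\sigma(\fB)=0$. Then there is an isometry $W\in\M(\fB)$ with $aW-W\sigma(a)\in\fB$ for all $a\in\fD$.
\end{lemma}

\begin{proof}
Choose finite self-adjoint sets $\cF_1\subseteq\cF_2\subseteq\cdots$ with $1\in\cF_1$ and with union $\cF_\infty$ dense in $\fD$. Taking square roots of successive differences in a quasicentral approximate unit \cite{Arv}, we get $f_n\in\fB_+$ with $\sum f_n^2=1$ strictly and $\|[f_n,\sigma(a)]\|\leq2^{-n}$ for $a\in\cF_n$. Then
\begin{equation}\label{eq:qc}
\sigma(a)-\sum_nf_n\sigma(a)f_n=\sum_nf_n[f_n,\sigma(a)]\in\fB\qquad(a\in\cF_\infty).
\end{equation}

Let $h\in\fB$ be strictly positive. Apply Lemma~\ref{lem:local} to $f_n\sigma(\cdot)f_n$ for $n=1,2,\dots$ in turn. This gives $y_n\in\fB$ such that, for $a\in\cF_n$ and $m<n$,
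\[
\|y_n^*ay_n-f_n\sigma(a)f_n\|\leq4^{-n},\qquad\|y_m^*ay_n\|\leq4^{-n},\qquad\|hy_n\|\leq4^{-n}.
\]
Put $R_{mn}(a)=y_m^*ay_n-\delta_{mn}f_n\sigma(a)f_n\in\fB$. Then $\sum_{m,n}\|R_{mn}(a)\|<\infty$ for each $a\in\cF_\infty$, and
\[
\sum_{m,n}\|R_{mn}(1)\|\leq\sum_n(2n-1)4^{-n}=\tfrac59 .
\]
For any interval $I$ of indices, $y_I=\sum_{n\in I}y_n$ satisfies
\[
y_I^*y_I=\sum_{n\in I}f_n^2+\sum_{m,n\in I}R_{mn}(1).
\]
So the partial sums of $\sum y_n$ are bounded, and $\sum y_nb$ converges for all $b\in\fB$. The series $\sum hy_n$ converges too, and $\fB h$ is dense in $\fB$. Hence $V=\sum y_n$ converges strictly, and
\[
V^*aV=\sum_nf_n\sigma(a)f_n+\sum_{m,n}R_{mn}(a)\qquad(a\in\cF_\infty).
\]
Thus $\|V^*V-1\|<1$. By \eqref{eq:qc} and density, $V^*aV-\sigma(a)\in\fB$ for all $a\in\fD$. The isometry $W=V(V^*V)^{-1/2}$ agrees with $V$ modulo $\fB$. Since $\sigma$ is multiplicative, expanding $(aW-W\sigma(a))^*(aW-W\sigma(a))$ shows that this element lies in $\fB$.
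\end{proof}

\begin{proposition}\label{prop:absorb}
Let $0\to\fB\to\fE\to\fA\to0$ be purely large, with $\fA$ non-zero, non-unital, separable and nuclear. Then its Busby map $\tau$ is injective, and $\tau\sim\tau\oplus\pi\sigma$ for every $*$-homomorphism $\sigma\colon\fA\to\M(\fB)$.
\end{proposition}

\begin{proof}
By pure largeness, no non-zero positive element of $\fE$ annihilates $\fB$. So $\tau$ is injective, and we may assume that $\fE\subseteq\M(\fB)$. Put $\fD=\fE+\mathbb C1$. Then $\fD/\fB$ is the unitization of $\fA$. It is nuclear, and $\fA$ is an essential ideal in it because $\fA$ is non-unital. For $e\in\fD_+\setminus\fB$ there is therefore $a\in\fE$ with $a^*ea\in\fE_+\setminus\fB$. It follows that $\fD$ is again a purely large extension.

Let $\sigma_\infty=\sum s_n\sigma(\cdot)s_n^*$. Apply Lemma~\ref{lem:glue} to its unital extension to $\fD/\fB$. We get an isometry $W\in\M(\fB)$ with $\tau(a)\pi(W)=\pi(W\sigma_\infty(a))$ for all $a\in\fA$. The shift $T=\sum s_{n+1}s_n^*$ commutes with $\sigma_\infty(\fA)$. The elements
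\[
r_1=1-WW^*+WTW^*,\qquad r_2=Ws_1
\]
are isometries with $r_1r_1^*+r_2r_2^*=1$. They satisfy $\tau(a)\pi(r_1)=\pi(r_1)\tau(a)$ and $\tau(a)\pi(r_2)=\pi(r_2\sigma(a))$. Hence
\[
\tau(a)=\pi(r_1)\tau(a)\pi(r_1)^*+\pi(r_2\sigma(a)r_2^*).\qedhere
\]
\end{proof}

\section{Classification}\label{sec:class}

\begin{definition}\label{def:class}
Let $\cC$ be a class of separable nuclear $C^*$-algebras over a space $Z$. We call $\cC$ \emph{$\kk$-strongly classified} if the following holds for all $\fD_1,\fD_2\in\cC$. Whenever an invertible element of $\kk(Z;\fD_1,\fD_2)$ induces an isomorphism of $\FK_Z^+$, its image in $\kk(\fD_1,\fD_2)$ is the class of a $*$-isomorphism.
\end{definition}

This is \cite[Definition~4.1]{ERR} without the bootstrap requirement. With alternative (a), the next result is \cite[Theorem~4.6]{ERR}. That theorem also assumes that the $\fE_i$ are stable and that their simple subquotients lie in the bootstrap class; neither assumption is needed.

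\begin{theorem}\label{thm:main}
Let $X$ be a finite topological space, let $U\subseteq X$ be open, and put $Y=X\setminus U$. Let $\cC_U$ and $\cC_Y$ be $\kk$-strongly classified classes over $U$ and $Y$. For $i=1,2$, let $\fE_i$ be a separable nuclear $C^*$-algebra over $X$ such that $\fE_i(U)\in\cC_U$ and $\fE_i(Y)\in\cC_Y$ are stable. Assume that each extension
\[
\fe_i\colon\ 0\longrightarrow\fE_i(U)\longrightarrow\fE_i\longrightarrow\fE_i(Y)\longrightarrow0
\]
satisfies one of the following:
\begin{itemize}
\item[(a)] $\fe_i$ is full and $\fE_i(U)$ has the corona factorization property;
\item[(b)] $\fe_i$ is purely large.
\end{itemize}
Suppose that an isomorphism $\alpha\colon\FK_X(\fE_1)\to\FK_X(\fE_2)$ restricts to isomorphisms of $\FK_U^+$ and of $\FK_Y^+$, and lifts to an invertible $x\in\kk(X;\fE_1,\fE_2)$. Then $\fE_1\cong\fE_2$.
\end{theorem}

\begin{proof}
The elements $r^U(x)$ and $r^Y(x)$ are invertible and induce the two restrictions of $\alpha$. So there are isomorphisms $\phi_0\colon\fE_1(U)\to\fE_2(U)$ and $\phi_2\colon\fE_1(Y)\to\fE_2(Y)$ with $[\phi_0]=x_U$ and $[\phi_2]=x_Y$. If the ideals or the quotients are zero, we are done. Otherwise, use $\phi_0$ and $\phi_2$ to view $\fe_1$ and $\fe_2$ as extensions of one algebra $\fA$ by one algebra $\fB$. By (E1), Theorem~\ref{thm:natural} now reads $[\tau_1]=[\tau_2]$.

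Both extensions are purely large, by Lemma~\ref{lem:cfp} in case (a). The algebra $\fA$ is non-unital because it is stable. So (E4) and Proposition~\ref{prop:absorb} give
\[
\tau_1\sim\tau_1\oplus\pi\sigma_1\sim\tau_2\oplus\pi\sigma_2\sim\tau_2 .
\]
Thus a unitary in $\M(\fB)$ conjugates $\pi^{-1}(\tau_1(\fA))\cong\fE_1$ onto $\pi^{-1}(\tau_2(\fA))\cong\fE_2$.
\end{proof}

\begin{remark}
Stability of the quotient is used only to know that it has no unit. Proposition~\ref{prop:absorb} fails for unital quotients \cite[Example~1.1]{Gabe}, which is why \cite[Lemma~4.5]{ERR} had to be corrected in \cite{ERRcorr}.
\end{remark}

\section{Applications to graph $C^*$-algebras}

Write $b\precsim e$ if $b$ is a limit of elements $z^*ez$. When $b$ lies in an ideal, $z$ can be taken from that ideal. We use two facts from \cite[Propositions~3.5 and~4.5, Theorem~4.16]{KR}. First, if $d$ is a properly infinite positive element, then $b\precsim d$ for every positive $b$ in the ideal generated by $d$. Second, every non-zero positive element of an $\Oi$-absorbing algebra is properly infinite.

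Graphs are countable, and $C^*(G)$ has the usual generators $p_v$ and $s_f$, with $s_f^*s_f=p_{r(f)}$. A graph has Condition (K) if every vertex on a cycle is the base of two distinct first-return paths. Suppose that $G$ is row-finite with Condition (K), and let $\fJ$ be an ideal of $C^*(G)$. Then the vertex set $\Lambda=\{v:p_v\in\fJ\}$ is hereditary, meaning that no edge leaves it, and $\fJ$ is the closed span of the elements $s_\alpha s_\beta^*$ with $r(\alpha)=r(\beta)\in\Lambda$ \cite[\S4]{BPRS}.

\begin{proposition}\label{prop:graph}
Let $\fB$ be a stable ideal of a separable $C^*$-algebra $\fE$, such that every ideal not contained in $\fB$ contains $\fB$. Then $0\to\fB\to\fE\to\fE/\fB\to0$ is purely large in each of the following cases:
\begin{itemize}
\item[(i)] $\fB$ is $\Oi$-absorbing;
\item[(ii)] $\fE=C^*(G)$ for a row-finite graph $G$ with Condition (K), and $\fE/\fB$ is $\Oi$-absorbing.
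\end{itemize}
\end{proposition}

\begin{proof}
Let $e\in\fE_+\setminus\fB$ and $b\in\fB_+$. The ideal $\fJ$ generated by $e$ contains $\fB$.

(i) Let $h\in\fB$ be strictly positive. The ideal generated by $heh\in\fB$ contains $e^{1/2}\fB$, and hence contains $\fJ\fB=\fB$. So $b\precsim heh\precsim e$.

(ii) Put $\Lambda=\{v:p_v\in\fB\}$, and choose $v\notin\Lambda$ with $p_v\in\fJ$. Consider the subgraph on the vertices outside $\Lambda$ which can be reached from $v$. Modulo $\fB$, its generators form a Cuntz--Krieger family, and the algebra they generate contains the corner of $\fE/\fB$ cut out by $p_v$. If this subgraph had no cycle, that algebra would be AF \cite[Theorem~2.4]{KPR}, and the image of $p_v$ would be a non-zero finite projection in $\fE/\fB$. This is impossible. So there is a vertex $w\notin\Lambda$ on a cycle, with $p_w\in\fJ$.

Take distinct first-return paths $\mu,\nu$ at $w$. Then $s_\mu^*s_\nu=0$, so $p_w$ is properly infinite. The ideal it generates is not contained in $\fB$, so it contains $\fB$. Hence $b\precsim p_w$, and it remains to show that $p_w\precsim e$.

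The relation $p_w\precsim e$ holds modulo $\fB$, because $\fE/\fB$ is $\Oi$-absorbing. So there are $z\in\fE$ and $c\in\fB$ with $\|z^*ez-p_w-c\|<\frac12$. Put $t_n=s_\mu^n$, so that $t_n^*p_wt_n=p_w$. No vertex of $\mu$ lies in $\Lambda$, so $t_n^*s_\alpha=0$ whenever $r(\alpha)\in\Lambda$ and $n\geq\max(1,|\alpha|)$. Thus $t_n^*c\to0$, and $\|t_n^*z^*ezt_n-p_w\|<1$ for large $n$. This gives $p_w\precsim e$.
\end{proof}

Let $X_n=\{1,\dots,n\}$, with the intervals $[a,n]$ as its non-empty open sets. To verify the other hypotheses of Theorem~\ref{thm:main}, we use the same three results as \cite{ERR}.
\begin{itemize}
\item Stable AF algebras form a $\kk$-strongly classified class. This follows from \cite{Ell}, since $\kk$ between AF algebras is $\operatorname{Hom}$ between their $K_0$-groups.
\item Stable, separable, nuclear, $\Oi$-absorbing tight algebras over a finite space form a $\kk$-strongly classified class \cite{Kir}; see also \cite{GabeO}.
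\item If $\fE_1,\fE_2$ are separable nuclear algebras over $X_n$ with every $\fE_i(\{k\})$ in the bootstrap class, then every isomorphism of $\FK_{X_n}$ lifts to a $\kk(X_n)$-equivalence \cite{MN2}.
\end{itemize}

\begin{theorem}[{\cite[Theorem~6.8]{ERR}}]\label{thm:graph}
For $i=1,2$, let $G_i$ be a graph such that $C^*(G_i)$ is tight over $X_n$. Assume that for some open $U_i\subseteq X_n$, one of $C^*(G_i)(U_i)$ and $C^*(G_i)(X_n\setminus U_i)$ is AF and the other is $\Oi$-absorbing. Then $C^*(G_1)\otimes\K\cong C^*(G_2)\otimes\K$ if and only if $\FK^+_{X_n}(C^*(G_1))\cong\FK^+_{X_n}(C^*(G_2))$.
\end{theorem}

\begin{proof}
The ideals of $\fE_i=C^*(G_i)\otimes\K$ form a finite chain, which any isomorphism preserves. This proves necessity.

Conversely, let $\alpha$ be an isomorphism of $\FK^+_{X_n}$. By desingularizing \cite{DT} and then adding heads \cite{Tom}, we may realize $\fE_i$ as the algebra of a row-finite graph. This graph has Condition (K), as there are only finitely many ideals; see the proof of \cite[Lemma~3.1]{ET}. The simple subquotients are stably isomorphic to graph algebras, so they lie in the bootstrap class. Hence $\alpha$ lifts to a $\kk(X_n)$-equivalence.

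A simple subquotient satisfies $K_0=K_0^+$ if it is $\Oi$-absorbing, and $K_0\neq K_0^+$ if it is AF. So $\fE_1$ and $\fE_2$ have their AF subquotients at the same points of $X_n$. If this set of points is $X_n$ or is empty, Elliott's or Kirchberg's theorem finishes the proof. Otherwise, since $X_n$ is connected, $U_1=U_2$ and the two ideals $\fE_i(U_i)$ have the same type. The ideals and the quotients are stable and lie in $\kk$-strongly classified classes. Both extensions are purely large by Proposition~\ref{prop:graph}, so Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
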